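\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\dimv}{\mathbf{dim}\,}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{Catenoids and Schubert varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cerulli Irelli, Feigin and Reineke characterizes the representations of an
equioriented type $A$ quiver whose quiver Grassmannians embed naturally as unions of Schubert
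varieties. We give a short proof, based on one formula which turns the Auslander--Reiten order
into inclusion of subspaces. The irreducible components are described by explicit inequalities.
Two clauses of the original statement need a qualification, and we determine when they hold as
written.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a complex vector space of dimension $N$. By a \emph{pair of flags} $(Q,R)$ in $V$ we
mean two chains of subspaces $Q_1\subseteq\dots\subseteq Q_n$ and
$R_1\subseteq\dots\subseteq R_n$ with $Q_a\subseteq R_a$ for all $a$. In the variety
$\Fl_\bff(V)$ of flags $E_1\subseteq\dots\subseteq E_n$ with $\dim E_a=f_a$, such a pair cuts out
the closed subvariety
\[
X_\bff(Q,R)=\{E:\ Q_a\subseteq E_a\subseteq R_a\text{ for all }a\}.
\]
It is called a \emph{Schubert quiver Grassmannian} (SQG) if some Borel subgroup of $\GL(V)$
preserves it. This happens, for instance, when a Borel subgroup fixes both flags.

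Let $M$ be a representation of the quiver $1\to2\to\dots\to n$, of dimension vector $\bd$. It is
a sum $M=\bigoplus_{k=1}^N M[i_k,j_k]$ of indecomposables supported on intervals
$\Delta_k=[i_k,j_k]$. Write $[i,j]\le[i',j']$ if $i\le i'$ and $j\le j'$. One says that $M$ is
\emph{catenoid} if the $\Delta_k$ are pairwise comparable. The minimal projective resolution
$0\to Q\to R\to M\to0$ gives a pair of flags in $V=R_n\simeq\bC^N$. Taking preimages in $R$
identifies the variety $\Gr_\be(M)$ of subrepresentations of dimension vector $\be$ with
\[
X_\be:=X_\bff(Q,R),\qquad \bff=\be+\dimv Q .
\]
This \emph{natural embedding} was found for degenerate flag varieties in \cite{CL} and extended to
all $M$ in \cite{CFR}, where catenoids and SQGs were introduced.

We label Schubert cells by words $t=(t_1,\dots,t_N)$ in the letters $1,\dots,n+1$. A word has
\emph{type} $\bff$ if $f_a=\#\{k:t_k\le a\}$ for all $a$. It is \emph{admissible} for $(M,\be)$
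if it has type $\be+\dimv Q$ and
\[
i_k\le t_k\le j_k+1\qquad\text{for all }k.
\]
Our aim is a short proof of the main theorem of \cite{CFR} (Theorem~0.1 there), in the following
form.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item There is a Borel subgroup of $\GL(V)$ preserving all the $X_\be$ if and only if $M$ is
catenoid.
\item In this case every $X_\be$ is a SQG. Conversely, every SQG is isomorphic to a quiver
Grassmannian of a catenoid.
\end{enumerate}
Let $M$ be catenoid, with $\Delta_1\le\dots\le\Delta_N$, and let $B\subseteq\GL_N$ be the group
of upper triangular matrices.
\begin{enumerate}
\setcounter{enumi}{2}
\item The Schubert cells $C_t$ with $t$ admissible are the $B$-orbits in $X_\be$, and they form a
cellular decomposition. The irreducible components of $X_\be$ are the Schubert varieties
$\overline{C_t}$, where $t$ is admissible and no pair $k<l$ satisfies
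\begin{equation}\label{test}
i_l\le t_k<t_l\le j_k+1 .
\end{equation}
\item The group $B$ acts by automorphisms of $M$, and the cells are the orbits of a Borel
subgroup of $\Aut(M)$. Every point of $C_t$ is a subrepresentation isomorphic to
$\bigoplus_kM[t_k,j_k]$, where $M[j+1,j]=0$. The whole group $\Aut(M)$ preserves every
irreducible component. It preserves every cell of every $X_\be$ if and only if the $\Delta_k$ are
distinct.
\end{enumerate}
\end{thm}

The wording departs from \cite{CFR} at two points where the literal statement is false. First,
\cite{CFR} states (1) without a quantifier on $\be$, whereas $X_{\mathbf 0}$ is a point, and so
is fixed by a Borel subgroup, for every $M$. Second, \cite{CFR} calls the cells
$\Aut(M)$-stable, whereas for $n=1$ and $M=\bC^2$ the group $\Aut(M)$ is transitive on
$\Gr_1(M)=\bP^1$. Part (4) settles the second point. The first is settled by the following
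complement, which is not needed for Theorem~\ref{main}.

\begin{thm}\label{single}
Fix $\be$ with $X_\be\ne\emptyset$. Then $X_\be$ is stable under a Borel subgroup if and only if
the subspaces $\bigcap_{E\in X_\be}E_a$ and $\sum_{E\in X_\be}E_a$, for $1\le a\le n$, together
form a chain. If $f_1<\dots<f_n$ and $0<e_a<d_a$ for all $a$, this holds if and only if $M$ is
catenoid.
\end{thm}

The proof in \cite{CFR} is the simplest one we know of; see also the account in
\cite[Section~5]{CI}. It characterizes catenoids by passing back and forth between adapted bases
and decompositions of the resolution \cite[Theorem~2.2]{CFR}. It then determines the stabilizer
of the two flags in a separate argument, which tests elementary homomorphisms between the
summands \cite[Proposition~2.5]{CFR}. We replace both arguments by the formula
\[
R_{i_l}\cap Q_{j_l+1}=\langle v_k:\ \Delta_k\le\Delta_l\rangle ,
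\]
where $v_k\in V$ is the basis vector given by the $k$-th summand. It yields the stabilizer for an
arbitrary $M$, and both directions of (1) can be read off from it.

We keep from \cite{CFR} the embedding, the lifting of automorphisms to $R$, and the use of the
Bruhat decomposition. There the components are indexed by the maximal elements of a poset, and
\eqref{test} says which elements these are. For complete flags, admissible words are the rook
placements on skew Ferrers boards studied by Sj\"ostrand \cite{Sj}, after Ding \cite{D}; an
exchange of two rooks like the one used below appears in \cite[Proposition~4.1]{Sj}. A related
description of $\Aut(M)$ by matrices indexed by intervals is given in \cite[Theorem~3.4]{JNT}.

Section~\ref{setup} contains notation and textbook facts. Parts (1) and (2) of
Theorem~\ref{main} are proved in Section~\ref{borel}, and parts (3) and (4) in
Section~\ref{cells}. Section~\ref{fixed} is devoted to Theorem~\ref{single}.

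\section{The setup}\label{setup}

\subsection{Representations and pairs of flags}
The representation $M[i,j]$ has $\bC$ at the vertices of $[i,j]$, identity maps between them, and
$0$ elsewhere. The arrows of the Auslander--Reiten quiver lower one endpoint of an interval by
$1$. So there is a path from $[i',j']$ to $[i,j]$ exactly when $[i,j]\le[i',j']$ (lower the left
endpoint first). Our catenoids are therefore those of \cite{CFR}, whose summands are required to
lie on one path.

A flag is a representation whose maps are inclusions. For any pair of flags, the map
$E\mapsto E/Q$ is an isomorphism
\begin{equation}\label{iso}
X_\bff(Q,R)\simeq\Gr_{\bff-\dimv Q}(R/Q).
\end{equation}
Indeed, subspaces between $Q_a$ and $R_a$ correspond to subspaces of $R_a/Q_a$, and
$E_a\subseteq E_{a+1}$ says that $E_a/Q_a$ is mapped into $E_{a+1}/Q_{a+1}$. The same is true for
subbundles over any base, so \eqref{iso} also respects the natural scheme structures.

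A basis $v_1,\dots,v_N$ of $V$ and integers $1\le i_k\le j_k+1\le n+1$ define a pair of flags
\begin{equation}\label{flags}
R_a=\langle v_k:\ i_k\le a\rangle,\qquad Q_a=\langle v_k:\ j_k<a\rangle .
\end{equation}
We also put $Q_{n+1}=V$. The $v_k$ with $i_k\le a\le j_k$ give a basis of $R_a/Q_a$, so
$R/Q=\bigoplus_kM[i_k,j_k]$. If no interval $[i_k,j_k]$ is empty, then $R=\bigoplus_kM[i_k,n]$ is
the projective cover of $R/Q$. Thus \eqref{flags} is the minimal resolution of our
representation $M$.

\subsection{Schubert cells}
Let $B$ be the group of upper triangular matrices in the basis $v_1,\dots,v_N$. For a word $t$,
let $p_t$ be the flag whose $a$-th member is $\langle v_k:t_k\le a\rangle$, and put $C_t=Bp_t$.
A \emph{raising swap} exchanges two letters $t_k<t_l$ with $k<l$. We use the Bruhat decomposition
and the Bruhat order in the following form (see \cite[Section~1.2]{Br} and
\cite[Sections~2.1 and~2.5]{BB}).
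\begin{itemize}
\item[(S1)] $\Fl_\bff(V)$ is the disjoint union of the $C_t$ with $t$ of type $\bff$. Each $C_t$
is an affine space of dimension $\inv(t)=\#\{k<l:t_k>t_l\}$.
\item[(S2)] $C_t\subseteq\overline{C_u}$ if and only if $u$ is obtained from $t$ by a (possibly
empty) sequence of raising swaps.
\end{itemize}
The shortest permutation indexing $C_t$ lists the positions of the letter $1$ in increasing
order, then those of the letter $2$, and so on. Comparing $p_t$ with \eqref{flags} gives, for any
$M$,
\begin{equation}\label{adm}
p_t\in X_\be\iff t\text{ is admissible}.
\end{equation}

\section{Borel subgroups and catenoid representations}\label{borel}

Let $M$ be arbitrary, and let $G\subseteq\GL(V)$ be the stabilizer of the two flags $Q$ and $R$.
By \eqref{flags}, the smallest members of these flags containing $v_l$ are $Q_{j_l+1}$ and
$R_{i_l}$, and
\begin{equation}\label{key}
V_l:=R_{i_l}\cap Q_{j_l+1}=\langle v_k:\ \Delta_k\le\Delta_l\rangle .
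\end{equation}

\begin{lem}\label{stab}
For $g=(g_{kl})\in\GL(V)$ the following are equivalent:
\begin{itemize}
\item[(a)] $g$ preserves every $X_\be$;
\item[(b)] $g\in G$;
\item[(c)] $g_{kl}=0$ unless $\Delta_k\le\Delta_l$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (b) implies (a). The converse holds because $X_{\mathbf 0}=\{Q\}$ and $X_\bd=\{R\}$. All
members of the two flags are spanned by basis vectors, so (b) says that $gv_l\in V_l$ for every
$l$. By \eqref{key}, this is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
If $\Delta_1\le\dots\le\Delta_N$, then upper triangular matrices satisfy (c), hence (a).
Conversely, a Borel subgroup preserving all the $X_\be$ lies in $G$, so it preserves the $V_l$.
The subspaces stable under a Borel subgroup form a chain, and $V_k\subseteq V_l$ implies
$\Delta_k\le\Delta_l$ by \eqref{key}. So $M$ is catenoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
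The first claim follows from (1). Now let $(Q,R)$ be any pair of flags such that $X=X_\bff(Q,R)$
is stable under a Borel subgroup. We may assume $X\ne\emptyset$. Replacing $Q_a$ and $R_a$ by
\begin{equation}\label{tight}
Q'_a=\bigcap_{E\in X}E_a\supseteq Q_a,\qquad R'_a=\sum_{E\in X}E_a\subseteq R_a
\end{equation}
does not change $X$, and makes both flags stable under that Borel subgroup. Their members are
then spanned by initial segments of one basis $v_1,\dots,v_N$. So \eqref{flags} holds with
$i_k=1+\#\{a\le n:v_k\notin R_a\}$ and $j_k=\#\{a\le n:v_k\notin Q_a\}$. Both sequences are
weakly increasing. Hence $R/Q$ is catenoid, and \eqref{iso} applies.
\end{proof}

\section{Cells and irreducible components of SQGs}\label{cells}

In this section $\Delta_1\le\dots\le\Delta_N$, so that $B\subseteq G$.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
The variety $X_\be$ is $B$-stable. By (S1) and \eqref{adm}, it is the disjoint union of the
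affine cells $C_t$ with $t$ admissible. Since it is closed, its irreducible components are the
maximal ones among their closures.

If $\overline{C_t}\subsetneq\overline{C_u}\subseteq X_\be$, then by (S2) the first swap on the
way from $t$ to $u$ gives a cell in $\overline{C_u}$, hence an admissible word. Conversely, a
raising swap of $t$ which gives an admissible word gives a larger Schubert variety in $X_\be$.
Finally, exchanging $t_k<t_l$ preserves admissibility exactly when $i_l\le t_k$ and
$t_l\le j_k+1$, the other two bounds being automatic. This is \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
The group $G$ acts on $M=R/Q$ by automorphisms, and \eqref{iso} is equivariant. So every point of
$C_t=Bp_t$ is isomorphic to $p_t/Q=\bigoplus_kM[t_k,j_k]$.

The homomorphism $G\to\Aut(M)$ is onto. Indeed, an automorphism of $M$ lifts to an automorphism
of the projective cover $R$. The lift preserves $Q$, and its component at the vertex $n$ is the
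required element of $G$. The groups $G$ and $\Aut(M)$ are connected, being open in vector spaces.
Hence the image of $B$ is a Borel subgroup of $\Aut(M)$, as for any surjection of connected
linear algebraic groups \cite[Section~21.3]{H}, and $\Aut(M)$ preserves each irreducible
component.

If the $\Delta_k$ are distinct, then $G=B$ by Lemma~\ref{stab}, so the cells are the
$\Aut(M)$-orbits. If $\Delta_k=\Delta_l$ with $k\ne l$, then $G$ contains the transposition of
$v_k$ and $v_l$. The word with $t_k=j_k+1$ and $t_m=i_m$ for $m\neq k$ is admissible for some
$\be$. As $t_k\ne t_l$, the transposition moves $p_t$ to another cell.
\end{proof}

This completes the proof of Theorem~\ref{main}. Part (3) also gives the Poincar\'e polynomial
$\sum_m\dim H_{2m}(X_\be;\mathbb Q)\,q^m$, as the sum of $q^{\inv(t)}$ over the admissible words.

\begin{example}
As in \cite[Example~3.11]{CFR}, take the intervals $[1,1]$, $[1,2]$, $[2,3],\dots,[n-1,n]$,
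$[n,n]$ and $\be=(1,\dots,1)$. The admissible words are the permutations of $1,\dots,n+1$ with
$|t_k-k|\le1$, so the cells are counted by a Fibonacci number. Condition \eqref{test} reads
$l-1\le t_k<t_l\le k+1$, that is, $l=k+1$, $t_k=k$ and $t_{k+1}=k+1$. The components thus
correspond to the admissible permutations without two consecutive fixed points. For $n=3$ there
are five cells and two components, with words $2143$ and $1324$.
\end{example}

\begin{rem}
The irreducibility criterion \cite[Theorem~0.2]{CFR} is a separate statement, which is neither
used nor reproved here. Its ``only if'' half needs a further hypothesis. For $n=2$,
$M=M[1,2]^{\oplus2}\oplus M[2,2]^{\oplus2}$ and $\be=(1,2)$, the variety $X_\be$ is a
$\bP^2$-bundle over $\bP^1$, and it is simple in the sense of \cite{CFR}. But $\bd-\be=(1,2)$ is
not the dimension vector of an injective representation.
\end{rem}

\section{Borel stability for a fixed dimension vector}\label{fixed}

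In Theorem~\ref{main}(1) the Borel subgroup cannot be allowed to depend on $\be$.

\begin{example}
For $n=3$, the representation $M[1,3]\oplus M[2,2]$ is not catenoid. Here $N=2$, so every
non-empty $\Fl_\bff(V)$ is a point or $\bP^1$. In the second case $X_\be$ consists of the lines
lying between two given subspaces of $\bC^2$, so it is empty, a point, or all of $\bP^1$. Thus
each $X_\be$ is stable under some Borel subgroup.
\end{example}

The proof below uses the alternating cycles familiar from bipartite matching theory \cite{DM}.

\begin{proof}[Proof of Theorem~\ref{single}]
Define $Q'$ and $R'$ by \eqref{tight} with $X=X_\be$. Since $X_\be=X_\bff(Q',R')$, an element of
$\GL(V)$ preserves $X_\be$ if and only if it fixes $Q'$ and $R'$. This proves the first claim.

Assume now that $f_1<\dots<f_n$, that $0<e_a<d_a$ for all $a$, and that the $Q'_a$ and $R'_a$
form a chain. By Theorem~\ref{main}(1), it suffices to show that $Q'=Q$ and $R'=R$.

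The diagonal torus lies in $G$, so it has a fixed point $p_t$ in the projective variety $X_\be$,
by Borel's fixed point theorem \cite[Section~21.2]{H}. Every letter occurs in $t$, because
$0<f_1<\dots<f_n<N$. Form a directed graph on the letters: for each $k$ and each
$c\in[i_k,j_k+1]$, draw an arrow $t_k\to c$ with label $k$. We note the following.
\begin{itemize}
\item[($*$)] If an arrow $t_k\to c$ with label $k$ lies on an oriented cycle, then some
admissible word $u$ has $u_k=c$.
\end{itemize}
Indeed, the cycle can be taken simple, and its labels are then distinct. For each of its arrows,
replace the source by the target in the position given by the label. This preserves both the type
and the bounds on the letters.

If the graph is strongly connected, then by ($*$) the letter $u_k$ takes both values $i_k$ and
$j_k+1$ as $u$ runs over the admissible words. So the flags $p_u$ already have sum $R$ and
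intersection $Q$, and we are done.

It remains to exclude the other case. The set of letters reachable from a given letter is an
interval, and no arrow leaves it. For $1\le a\le n$ we have
\[
\#\{k:t_k\le a\le j_k\}=e_a>0,\qquad \#\{k:i_k\le a<t_k\}=d_a-e_a>0,
\]
so some arrow leaves $[1,a]$ and some arrow leaves $[a+1,n+1]$. Hence all letters are reachable
both from $1$ and from $n+1$. If the graph is not strongly connected, there is an interval
$[a,b]$ with $1<a\le b\le n$ which no arrow leaves. A path from $1$ to $n+1$ must avoid it, so
one of its arrows, with label $k$ say, goes from a letter $<a$ to a letter $>b$. This arrow lies
on a cycle, so $t_k<a$ and ($*$) give $v_k\in R'_{a-1}\setminus Q'_b$. On the other hand, choose
$l$ with $t_l=a$. Then $[i_l,j_l+1]\subseteq[a,b]$, so
\[
v_l\in Q_b\setminus R_{a-1}\subseteq Q'_b\setminus R'_{a-1}.
\]
Thus $R'_{a-1}$ and $Q'_b$ are incomparable, a contradiction.
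\end{proof}

\end{document}
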